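\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb,enumerate}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}

\title{On Wilf's conjecture and the type of a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_1<\cdots<a_d$ be the minimal generators of a numerical semigroup with Frobenius number $F$, genus $g$ and type $t$.
Wilf's conjecture asserts that $d\geq\frac{F+1}{F+1-g}$, and it has been known since 1987 to hold when $t<d$.
We prove it whenever $t\leq a_1/15$.
Since $t<a_1$ in every semigroup, this hypothesis has the largest possible order of magnitude.
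We deduce the conjecture when $F\geq 22(a_2+\cdots+a_d)$, when $F\geq 23a_d\log_2(2a_1)$, and when $a_1\geq 40^d$.
For $d\geq4$ the inequality is strict in all these cases.
The full conjecture remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Coprime positive integers $a_1<\cdots<a_d$ generate a numerical semigroup $\Sw=\mathbb{N}a_1+\cdots+\mathbb{N}a_d$, which misses only finitely many natural numbers.
These are the gaps of $\Sw$.
The largest gap is the Frobenius number $F$, and the number of gaps is the genus $g$.
We always take the $a_i$ to be the minimal generators, with $d\geq2$.
Wilf \cite{Wilf} asked in 1978 whether
\begin{equation}\label{Wilf}
d\geq\frac{F+1}{F+1-g}.
\end{equation}

The oldest general result on this problem involves the type $t$, which is the number of gaps $f$ such that $f+s\in\Sw$ for all nonzero $s\in\Sw$.
Fr\"oberg, Gottlieb and H\"aggkvist \cite{FGH} proved that $F+1\leq(t+1)(F+1-g)$.
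Thus (\ref{Wilf}) holds if $t<d$, and in particular if $d\leq3$.
However, the type is unbounded already for $d=4$, and in general it can be as large as $a_1-1$.
Later work established (\ref{Wilf}) for $a_1\leq 2d$ \cite{Sammartano}, for $a_1\leq3d$ \cite{EliahouGraph}, and for $F<3a_1$ \cite{EliahouMacaulay}.
Moscariello and Sammartano \cite{MS} treated each fixed value of $\rho=\lceil a_1/d\rceil$, for large $a_1$ without prime factors below $\rho$.
Recently Svoray \cite{Svoray} settled the case $d=4$ and showed that there are at most finitely many counterexamples, each satisfying $F+1<a_1^3$ and $(F+a_1)/a_1<2^{10^{127}}$.

The condition $t<d$ amounts to roughly $t<a_1/\rho$, so it deteriorates as $\rho$ grows.
Our main result replaces $\rho$ by $15$.

\begin{theorem}\label{Main}
Let $d\geq4$.
If at most $a_1/15$ of the integers $F-a_1+1,\ldots,F$ are gaps, then Wilf's inequality (\ref{Wilf}) holds and is strict.
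In particular, this is the case if $t\leq a_1/15$.
\end{theorem}

\begin{corollary}\label{Consequences}
Let $d\geq4$.
Wilf's inequality (\ref{Wilf}) holds and is strict under each of the following assumptions:
\begin{enumerate}[(a)]
\item $F\geq 22(a_2+\cdots+a_d)$;
\item $F\geq 23a_d\log_2(2a_1)$;
\item $a_1\geq 40^d$.
\end{enumerate}
\end{corollary}

We do not prove the whole conjecture, which would require $1$ in place of $15$.
The closest earlier work is \cite{Svoray}.
Its finiteness theorem implies a statement like Theorem \ref{Main} with an enormous constant, and the intermediate bound on $(F+a_1)/((d-1)a_1)$ in \cite[Section 5]{Svoray} also implies one with some constant; see Section \ref{Further}.
What is offered here is a small explicit constant, with a short proof that uses no computer and holds uniformly in $d$.

We use the diagram of the Ap\'ery set and the averaging along lines introduced by Zhai \cite{Zhai}, as well as an exchange argument found in \cite[Lemma 2.7]{Svoray}.
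The new ingredient is Lemma \ref{Lemma Pairs}, which bounds the number of points of the diagram with two vanishing coordinates.
When the type is small, this bound conflicts with the exchange argument unless (\ref{Wilf}) holds.

Section \ref{Prelim} sets up the diagram and rewrites (\ref{Wilf}) in terms of it.
Section \ref{Proofs} contains the proofs of Theorem \ref{Main} and Corollary \ref{Consequences}.
Section \ref{Further} discusses the case of equality and the constant $15$.

\section{Preliminaries}\label{Prelim}

The Ap\'ery set $\ap(\Sw)=\{s\in\Sw : s-a_1\notin\Sw\}$ contains the least element of $\Sw$ in each residue class modulo $a_1$.
Its maximum is $F+a_1$, and no factorization of any of its elements uses $a_1$.
See \cite{RGS} for background.

Put $I=\{2,\ldots,d\}$ and $k=|I|=d-1$, and let $\ee_i$ be the unit vectors of $\mathbb{N}^I$.
The weight of $x\in\mathbb{N}^I$ is $\omega(x)=\sum_{i\in I}x_ia_i$, and the residue of $x$ is the class of $\omega(x)$ modulo $a_1$.
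We order $\mathbb{N}^I$ by increasing weight, and among vectors of equal weight we put the lexicographically larger one first.
This order is compatible with addition.
Let $\overline{x}$ be the first vector with the same residue as $x$, and let
$$
A=\big\{\overline{x} : x\in\mathbb{N}^I\big\}.
$$

\begin{lemma}[\cite{Zhai}]\label{Lemma Diagram}
The map $\omega$ is a bijection from $A$ to $\ap(\Sw)$, so $|A|=a_1$.
If $x\in A$ and $0\leq x'\leq x$ coordinatewise, then $x'\in A$.
\end{lemma}

\begin{proof}
The least weight in a residue class is the Ap\'ery element of that class.
If $\overline{x'}$ came before $x'$, then $x-x'+\overline{x'}$ would come before $x$ and have the same residue.
\end{proof}

For each $i\in I$, the set $A$ is therefore partitioned into $i$-lines $\{x,x+\ee_i,\ldots,x+l\ee_i\}$, where $x_i=0$ and $x+(l+1)\ee_i\notin A$.
We call $x$ the base and $x+l\ee_i$ the top of the line.
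Let $K_i(x)$ be the number of steps from a point $x\in A$ to the top of its $i$-line, and define
$$
b_i=\frac{a_i}{a_1}>1,\qquad Q=\frac{F+a_1}{a_1},
$$
$$
Y(x)=Q-\sum_{i\in I}b_ix_i,\qquad Z_i(x)=Y(x)-b_iK_i(x).
$$
We have $Y\geq0$ on $A$.
Since $Z_i(x)$ is the value of $Y$ at the top of the $i$-line through $x$, also $Z_i\geq0$.

Wilf's inequality says that
$$
\Delta:=d(F+1-g)-(F+1)
$$
is non-negative.
The following formula is implicit in \cite{Zhai} and is equation (2.2) of \cite{Svoray}.

\begin{proposition}\label{Proposition Delta}
We have
$$
\Delta=\sum_{i\in I}\sum_{x\in A}Z_i(x)-\frac{(k-1)(a_1-1)}{2}.
$$
\end{proposition}

\begin{proof}
The functions $K_i(x)$ and $x_i$ have the same sum over each $i$-line.
Hence
$$
\sum_{i\in I}\sum_{x\in A}Z_i(x)=k\sum_{x\in A}Y(x)-\sum_{x\in A}\big(Q-Y(x)\big)=d\sum_{x\in A}Y(x)-(F+a_1).
$$
The integer part of $Y(x)$ counts the elements of $\Sw\cap[0,F]$ congruent to $\omega(x)$, and the fractional parts of the $Y(x)$ are $0,\frac{1}{a_1},\ldots,\frac{a_1-1}{a_1}$.
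Thus $\sum_{x\in A}Y(x)=(F+1-g)+\frac{a_1-1}{2}$, and the formula follows.
\end{proof}

Finally, let
$$
\Tw=\{x\in A : Y(x)<1\},\qquad \tau=\frac{|\Tw|}{a_1}.
$$
The map $x\mapsto\omega(x)-a_1$ identifies $\Tw$ with the set of gaps among $F-a_1+1,\ldots,F$.
Adding a nonzero element of $\Sw$ to such a gap gives an integer larger than $F$, so $1\leq|\Tw|\leq t$.
The hypothesis of Theorem \ref{Main} is $\tau\leq\frac1{15}$.

\section{Proof of the main theorem}\label{Proofs}

For distinct $i,j\in I$ we set
$$
\beta_i=\frac{|\{x\in A : x_i=0\}|}{a_1},\qquad
\beta_{ij}=\frac{|\{x\in A : x_i=x_j=0\}|}{a_1},
$$
$$
z_i=\frac1{a_1}\sum_{x\in A}Z_i(x),\qquad
v_i=\frac1{a_1}\sum_{x\in A,\ x_i=0}Z_i(x),\qquad
\theta_i=\frac1{a_1}\sum_{x\in\Tw}x_i.
$$
By Proposition \ref{Proposition Delta},
\begin{equation}\label{Budget}
\Delta\leq0\quad\Longrightarrow\quad\sum_{i\in I}z_i\leq\frac{k-1}{2}.
\end{equation}
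The next four lemmas relate these quantities, and they hold in every numerical semigroup.

\begin{lemma}\label{Lemma Lines}
For each $i\in I$ we have
$$
\tau\leq\beta_i,\qquad \theta_i\leq1-\beta_i,\qquad v_i\geq\beta_i-\tau,\qquad z_i\geq v_i+1-\beta_i-\theta_i.
$$
Moreover $\sum_{i\in I}b_i\theta_i\leq Q\tau$.
\end{lemma}

\begin{proof}
There are $a_1\beta_i$ lines in direction $i$.
Every point of $\Tw$ is the top of one of them, because $b_i>1$.
The $a_1\tau$ lines ending in $\Tw$ contain $a_1\theta_i$ points besides their bases.
The other $a_1(\beta_i-\tau)$ lines contain $a_1(1-\beta_i-\theta_i)$ points besides their bases, and $Z_i\geq1$ on each of these lines.
This gives the first four inequalities.
For the last one, sum $\sum_i b_ix_i\leq Q$ over $x\in\Tw$.
\end{proof}

\begin{lemma}\label{Lemma Corners}
Let $i\neq j$.
There are at most $2a_1\beta_{ij}$ points $x\in A$ such that $x+\ee_i\notin A$ and $x+\ee_j\notin A$.
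In particular $\beta_{ij}\geq\tau/2$.
\end{lemma}

\begin{proof}
Given such a point $x$, put $y=\overline{x+\ee_i}$ and $y'=\overline{x+\ee_j}$.
If $y_i>0$, then $y-\ee_i$ is a point of $A$ with the residue of $x$, so $y=x+\ee_i$, which is impossible.
Hence $y_i=0$, and likewise $y'_j=0$.
The vectors $y+\ee_j$ and $y'+\ee_i$ have the same residue but different $i$-th coordinates, so at least one of them is outside $A$.

If $y+\ee_j\notin A$, then $y$ is the top of a $j$-line whose base has vanishing $i$-th and $j$-th coordinates.
There are $a_1\beta_{ij}$ such lines, and $y$ determines $x$ through its residue.
So this case occurs for at most $a_1\beta_{ij}$ points $x$, and the same is true of the case $y'+\ee_i\notin A$.
The last assertion follows because all the points of $\Tw$ are among those counted.
\end{proof}

We now look for an upper bound on the $\beta_{ij}$.
Fix $G\subseteq I$.
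For $H\subseteq G$ let
$$
A_H=\big\{x\in A : \{i\in G : x_i=0\}=H\big\},\qquad N_H=|A_H|,
$$
and write $b(G\setminus H)=\sum_{i\in G\setminus H}b_i$.

\begin{lemma}\label{Lemma Faces}
If $j\in H\subseteq G$, then
\begin{equation}\label{Face}
N_H\big(Q-b(G\setminus H)\big)\leq(k+1-|H|)\Big(\sum_{x\in A_H}Z_j(x)+b_jN_{H\setminus\{j\}}\Big).
\end{equation}
In particular, for every $j\in I$,
\begin{equation}\label{Facet}
Q\beta_j\leq k\big(v_j+b_j(1-\beta_j)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon_i=1$ for $i\in G\setminus H$ and $\epsilon_i=0$ for $i\in I\setminus G$.
For each $i\in I\setminus H$, the set $A_H$ is a disjoint union of segments of $i$-lines, each running from the point with $x_i=\epsilon_i$ to the top of the line.
Therefore
$$
\sum_{x\in A_H}b_i(x_i-\epsilon_i)=\sum_{x\in A_H}b_iK_i(x)\leq\sum_{x\in A_H}Y(x).
$$
On $A_H$ we have $Q-b(G\setminus H)=Y(x)+\sum_{i\in I\setminus H}b_i(x_i-\epsilon_i)$.
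Summing over $A_H$ gives
$$
N_H\big(Q-b(G\setminus H)\big)\leq(k+1-|H|)\sum_{x\in A_H}Y(x).
$$
Now write $Y=Z_j+b_jK_j$.
The $j$-lines based in $A_H$, with their bases removed, partition $A_{H\setminus\{j\}}$.
Hence $\sum_{x\in A_H}K_j(x)=N_{H\setminus\{j\}}$, which proves (\ref{Face}).
The choice $G=H=\{j\}$ yields (\ref{Facet}).
\end{proof}

\begin{lemma}\label{Lemma Pairs}
For any numbers $p_i\in[0,1]$, $i\in I$, we have
$$
\sum_{i\neq j}p_ip_j\Big(Q\beta_{ij}-(k-1)b_j(\beta_i-\beta_{ij})\Big)\leq\frac{k^2}{4}\sum_{j\in I}p_jv_j,
$$
where the sum on the left is over ordered pairs.
\end{lemma}

\begin{proof}
Both sides are affine functions of each $p_i$, so we may assume that $(p_i)$ is the indicator function of a set $G\subseteq I$.
Multiply (\ref{Face}) by $|H|-1$ and sum over all pairs $(H,j)$ with $j\in H\subseteq G$.
Since
$$
(|H|-1)(k+1-|H|)\leq\frac{k^2}{4},
$$
the terms involving $Z_j$ add up to at most $\frac{k^2}{4}a_1\sum_{j\in G}v_j$.
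Reindexing the other terms on the right by $H\setminus\{j\}$, we obtain
\begin{multline*}
\sum_{H\subseteq G}N_H|H|(|H|-1)\big(Q-b(G\setminus H)\big)\\
\leq\frac{k^2}{4}a_1\sum_{j\in G}v_j+\sum_{H\subseteq G}N_H|H|(k-|H|)\,b(G\setminus H).
\end{multline*}
As $(|H|-1)+(k-|H|)=k-1$, this is the same as
$$
Q\sum_{H\subseteq G}N_H|H|(|H|-1)-(k-1)\sum_{H\subseteq G}N_H|H|\,b(G\setminus H)\leq\frac{k^2}{4}a_1\sum_{j\in G}v_j.
$$
The two sums on the left equal $a_1\sum\beta_{ij}$ and $a_1\sum b_j(\beta_i-\beta_{ij})$ respectively, taken over the ordered pairs of distinct elements of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume for a contradiction that $k\geq3$, $\tau\leq\frac1{15}$ and $\Delta\leq0$.
We weight each direction $i$ by $\theta_i\in[0,1]$, setting
$$
\Theta=\sum_{i\in I}\theta_i,\qquad
\sigma=\sum_{i\in I}\theta_ib_i,\qquad
B=\sum_{i\in I}\theta_i\beta_i,\qquad
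V=\sum_{i\in I}\theta_iv_i.
$$
By Lemma \ref{Lemma Lines} we have $\Theta\leq k$ and $\Theta\leq\sigma\leq Q\tau$.
The same lemma shows that the numbers $u_i=v_i-\beta_i+\tau$ satisfy $0\leq u_i\leq z_i-1+\tau+\theta_i$.
Summing over $i$ and using (\ref{Budget}), we get
\begin{equation}\label{SumU}
0\leq\sum_{i\in I}u_i\leq\Theta+k\tau-\frac{k+1}{2}.
\end{equation}
In particular $\Theta>0$, and we may put $y=V/\Theta$, so that $0\leq V/\sigma\leq y$.
We are going to derive two incompatible inequalities for $\Theta$ and $y$.

Multiplying (\ref{Facet}) by $\theta_j$, summing, and using $\beta_j\geq\tau$ gives $QB\leq k(V+(1-\tau)\sigma)$.
Since $Q\geq\sigma/\tau$, it follows that
\begin{equation}\label{BoundB}
B\leq k\tau(1-\tau+y).
\end{equation}
Next, $V=\sum_i\theta_iu_i+B-\tau\Theta\leq\sum_iu_i+B-\tau\Theta$.
Together with (\ref{SumU}) and (\ref{BoundB}), this gives the first inequality:
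\begin{equation}\label{First}
y\Theta\leq\Theta-\frac{k+1}{2}+(k-\Theta)\tau+k\tau(1-\tau+y).
\end{equation}

For the second one we apply Lemma \ref{Lemma Pairs} with $p_i=\theta_i$.
By Lemma \ref{Lemma Corners} we have $Q\beta_{ij}\geq Q\tau/2\geq\sigma/2$ and $0\leq\beta_i-\beta_{ij}\leq\beta_i-\tau/2$.
Also $\sum_{i\neq j}\theta_i\theta_j\geq\Theta(\Theta-1)$, and $\sum_{j\neq i}\theta_jb_j\leq\sigma$ for each $i$.
Hence
$$
\frac{\sigma}{2}\,\Theta(\Theta-1)\leq(k-1)\,\sigma\Big(B-\frac{\tau\Theta}{2}\Big)+\frac{k^2}{4}V.
$$
Dividing by $\sigma$ and using (\ref{BoundB}) we find
\begin{equation}\label{Second}
\frac{\Theta(\Theta-1)}{2}\leq(k-1)\,\tau\Big(k(1-\tau+y)-\frac{\Theta}{2}\Big)+\frac{k^2}{4}y.
\end{equation}

For fixed $y\geq0$ and $0\leq\Theta\leq k$, the right sides of (\ref{First}) and (\ref{Second}) are non-decreasing functions of $\tau\in[0,\frac14]$.
Both inequalities therefore remain true with $\frac1{15}$ in place of $\tau$.
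Write $\Theta=k\xi+\frac12$.
From (\ref{SumU}) and $\Theta\leq k$ we have $\frac12-\frac1{15}\leq\xi<1$.

Inequality (\ref{First}) now reads
$$
\Big(k\xi+\frac12\Big)\Big(\frac{14}{15}-y\Big)\geq\frac{k+1}{2}-\frac{k}{15}\Big(\frac{29}{15}+y\Big).
$$
Since $\frac12(\frac{14}{15}-y)\leq\frac12$, it implies $\xi(\frac{14}{15}-y)\geq\frac12-\frac1{15}(\frac{29}{15}+y)$, that is,
$$
\Big(\xi-\frac1{15}\Big)\Big(\frac{14}{15}-y\Big)\geq\frac{139}{450}.
$$
The first factor is positive, hence so is the second.
The inequality of arithmetic and geometric means gives
$$
\frac74\Big(\xi-\frac1{15}\Big)+\Big(\frac{14}{15}-y\Big)\geq\sqrt{\frac{973}{450}}>\frac{22}{15},
$$
and so
\begin{equation}\label{BoundY}
y<\frac74\,\xi-\frac{13}{20}.
\end{equation}

Turning to (\ref{Second}), let $E=\frac1{15}\big(\frac{14}{15}+y-\frac{\xi}{2}\big)$, and note that $E>\frac{13}{450}$.
We have
$$
\frac{k^2\xi^2}{2}-\frac18\leq k(k-1)E+\frac{k^2}{4}y.
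$$
Since $k\geq3$, we have $\frac18-kE<\frac18-\frac{39}{450}<\frac{9}{200}\leq\frac{k^2}{200}$.
Dividing by $k^2$ and then using (\ref{BoundY}), we obtain
$$
\frac{\xi^2}{2}<E+\frac y4+\frac1{200}
=\frac{14}{225}-\frac{\xi}{30}+\frac{19}{60}\,y+\frac1{200}
<\frac{25}{48}\,\xi-\frac{499}{3600}.
$$
In other words,
$$
\Big(\xi-\frac{25}{48}\Big)^2<\frac{625}{2304}-\frac{499}{1800}.
$$
The right side is negative, because $\frac{625}{2304}<0.272$ and $\frac{499}{1800}>0.277$.
This contradiction shows that $\Delta>0$.
The statement about the type follows from $|\Tw|\leq t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Consequences}]
Suppose $\Delta\leq0$.
We show that all three assumptions fail.
By Theorem \ref{Main} and Lemma \ref{Lemma Lines}, $\beta_j\geq\tau>\frac1{15}$ for every $j$.
Recall also that $F<a_1Q$ and $v_j\leq z_j$.

(a) By (\ref{Facet}) we have $Q<k(15v_j+14b_j)$ for every $j$.
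Averaging over $j$ and using (\ref{Budget}) gives
$$
Q<\frac{15}{2}(k-1)+14\sum_{j\in I}b_j<22\sum_{j\in I}b_j,
$$
so $F<22(a_2+\cdots+a_d)$.

(b) By (\ref{Budget}) there is an index $j$ with $v_j<\frac12$.
Put $L=\log_2a_1$.
By Lemma \ref{Lemma Diagram}, a point of $A$ with $s$ nonzero coordinates forces $2^s\leq a_1$, so $s\leq L$.
Take $G=I$ in (\ref{Face}) and sum over the sets $H\ni j$ with $N_H>0$.
Each of them satisfies $k-|H|\leq L$, and therefore
$$
\beta_j(Q-Lb_d)\leq(L+1)\big(v_j+b_j(1-\beta_j)\big).
$$
Thus $Q<Lb_d+(L+1)(\frac{15}{2}+14b_d)<23(L+1)b_d$, so $F<23a_d\log_2(2a_1)$.

(c) Write $|x|=\sum_ix_i$.
By Lemma \ref{Lemma Lines}, the mean of $|x|$ over $\Tw$ is $\sum_i\theta_i/\tau\leq k(1-\tau)/\tau<14k$.
By convexity,
$$
|\Tw|\Big(\frac{14}{15}\Big)^{14k}\leq\sum_{x\in\Tw}\Big(\frac{14}{15}\Big)^{|x|}\leq\sum_{x\in\mathbb{N}^I}\Big(\frac{14}{15}\Big)^{|x|}=15^k.
$$
Since $15\cdot(15/14)^{14}<40$, we get $a_1<15|\Tw|<15\cdot40^{k}<40^d$.
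\end{proof}

\section{Equality and the constant $15$}\label{Further}

Moscariello and Sammartano \cite[Question 8]{MS} asked whether equality in (\ref{Wilf}) occurs only for $d=2$ and for the semigroups $a_1\mathbb{N}\cup(Ka_1+\mathbb{N})$.
The answer is affirmative for $d=3$ and, with at most finitely many exceptions, for $d\geq4$ \cite{Svoray}.
Theorem \ref{Main} shows that any exception has type larger than $a_1/15$, and that it violates all three assumptions of Corollary \ref{Consequences}.
\\

We next explain the relation with the bounds of \cite{Svoray}.
Inequality (\ref{SumU}) uses only the assumption $\Delta\leq0$.
Combined with $\Theta\leq Q\tau$, it gives
$$
\tau\geq\frac{k+1}{2(Q+k)}.
$$
Hence any bound $Q\leq Ck$ for the semigroups with $4\leq d<a_1$ and $\Delta\leq0$ implies that they satisfy $\tau>\frac{1}{2(C+1)}$.
A bound on $Q/k$ is the subject of \cite[Section 5]{Svoray}.
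To recover the constant $15$ by this route for all $d$, one would need $C\leq\frac{13}{2}$.

The constant $15$ is surely not the best that the method can give, but there is an obstacle at $\tau=\frac12$.
The fact that the points of $A$ have distinct residues enters our proof through Proposition \ref{Proposition Delta} and Lemma \ref{Lemma Corners}.
Consider the simplex $\{x\in\mathbb{N}^I : |x|\leq h\}$, whose maximal points make up a fraction $\frac{k}{h+k}$ of the whole.
It has $\binom{h+k-1}{k-1}$ maximal points and $\binom{h+k-2}{k-2}$ points with $x_i=x_j=0$.
So it obeys the bound of Lemma \ref{Lemma Corners} exactly when $h\leq k-1$, that is, when this fraction exceeds $\frac12$.
Lemma \ref{Lemma Corners} thus cannot exclude diagrams of this shape, and the full conjecture requires a further idea.
The following intermediate step seems more accessible.

\begin{question}
Does (\ref{Wilf}) hold whenever at most half of the integers $F-a_1+1,\ldots,F$ are gaps, and in particular whenever $t\leq a_1/2$?
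\end{question}

\end{document}
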